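\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{re}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{co}[defi]{Corollary}

\title{On topological rigidity of polynomial mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14 R 10, 14 R 99, 32 S 50, 58 K 15}

\begin{document}

\begin{abstract}
Let $F:X\to Y$ be a finite mapping of smooth complex affine varieties of dimension $n$. Assume that $F$ is topologically a cone and that the fiber over the vertex is the only fiber consisting of critical points. We prove that $X\cong Y\cong\C^n$, that $F$ is weighted homogeneous in suitable coordinates, and that its weights and degrees are topological invariants. For $n=2$ we show that the oriented topological type of an arbitrary proper polynomial mapping determines its degrees up to polynomial automorphisms. In particular we describe all polynomial mappings of the plane, of any degree, which have the topology of a generic mapping of degrees $d_1,d_2$.
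\end{abstract}

\maketitle

\section{Introduction}

The degree of a polynomial mapping restricts its topology. Let $\Omega_n(d_1,\ldots,d_n)$ denote the space of mappings $F=(f_1,\ldots,f_n):\C^n\to\C^n$ with $\deg f_i\le d_i$. The proper mappings in this space have finitely many topological types \cite{jel}, and one of these types is generic. For $n=2$ Farnik, Jelonek and Ruas \cite{fjr} computed the numbers $c(d_1,d_2)$ of cusps and $n(d_1,d_2)$ of nodes of a generic mapping. Farnik and Jelonek \cite{fj} proved that these two numbers characterize the generic type among the members of $\Omega_2(d_1,d_2)$. See \cite{eh} for a survey.

In all these results a bound on the degree is given in advance. Here we study the converse problem: does the topology of a mapping determine its degrees and its algebraic form? We call $F:X\to Y$ and $G:X'\to Y'$ \emph{topologically equivalent} if $G\circ\Psi=\Phi\circ F$ for some homeomorphisms $\Psi,\Phi$. We call them \emph{algebraically equivalent} if $\Psi,\Phi$ can be chosen to be isomorphisms of varieties.

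For plane curves there are classical answers. By the theorems of Abhyankar--Moh \cite{am}, Suzuki \cite{suz} and Lin--Zaidenberg \cite{lz}, an irreducible contractible curve in $\C^2$ is weighted homogeneous in suitable polynomial coordinates. The proofs are specific to dimension two. For $n\ge3$ even the variety $\C^n$ is not determined by its topology. Nevertheless we show that for finite mappings a theorem of Lin--Zaidenberg type holds in every dimension.

A mapping $F:\C^n\to\C^n$ is \emph{weighted homogeneous}, with weights $w_i>0$ and degrees $d_i>0$, if $f_i(t^{w_1}x_1,\ldots,t^{w_n}x_n)=t^{d_i}f_i(x)$. We assume $\gcd(w_1,\ldots,w_n)=1$. A mapping is \emph{topologically conical} if it is topologically equivalent to the open cone over a continuous mapping of compact spaces. Every proper weighted homogeneous mapping is topologically conical. For a topologically conical finite mapping we consider the condition:

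\begin{itemize}
\item[(R)] \emph{the fiber over the vertex is the only fiber all of whose points are critical.}
\end{itemize}

This condition is topological, since the critical points are the points at which the mapping is not locally injective.

\begin{theo}\label{main}
Let $F:X\to Y$ be a finite mapping of smooth irreducible affine varieties of dimension $n$. Assume that $F$ is topologically conical and satisfies {\rm (R)}. Then:
\begin{enumerate}
\item $X\cong Y\cong \C^n$ and $F$ is algebraically equivalent to a weighted homogeneous polynomial mapping,
\item the weights and the degrees of this mapping depend, up to order, only on the topological type of $F$.
\end{enumerate}
\end{theo}

\begin{co}\label{hom}
For every $n\ge2$ there is a number $d(n)$ with the following property. Let $F:\C^n\to\C^n$ be a generic homogeneous mapping of degrees $d_1,\ldots,d_n\ge d(n)$. If a polynomial mapping $G$, of any degree, is topologically equivalent to $F$, then there are polynomial automorphisms $\alpha,\beta$ such that $\beta\circ G\circ\alpha$ is homogeneous of degrees $d_1,\ldots,d_n$.
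\end{co}

In the plane we can recover the degrees of every proper mapping, conical or not:

\begin{theo}\label{plane}
Let $F=(f_1,f_2)$ and $G$ be proper polynomial mappings $\C^2\to\C^2$ which are topologically equivalent by orientation preserving homeomorphisms. Then $G$ is algebraically equivalent to a mapping $(g_1,g_2)$ with $\deg g_1=\deg f_1$ and $\deg g_2=\deg f_2$.
\end{theo}

This removes the bound on the degree from the theorem of Farnik and Jelonek:

\begin{co}\label{gen}
Let $d_1d_2>2$. A polynomial mapping $G:\C^2\to\C^2$ is topologically equivalent to a generic member of $\Omega_2(d_1,d_2)$ if and only if it is algebraically equivalent to a member of $\Omega_2(d_1,d_2)$ with $c(d_1,d_2)$ cusps and $n(d_1,d_2)$ nodes.
\end{co}

\begin{re}
Condition (R) cannot be omitted from Theorem \ref{main} (see Example \ref{exotic}). Corollary \ref{gen} needs no assumption on orientations. We do not know whether the degrees of a generic non-homogeneous mapping can be recovered in the same way for $n\ge3$.
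\end{re}

Topological invariance of weights was known in low dimensions, for example for isolated singularities in $\C^3$ \cite{sae1} and for finitely determined germs $(\C^2,0)\to(\C^3,0)$ \cite{ss}. There both objects are assumed to be weighted homogeneous. In Theorem \ref{main} the action of $\C^*$ has to be constructed. To do so we evaluate the Jacobian at all points of a fiber. This gives a mapping from the Galois closure of $F$ to an affine space, to which we apply the Gabber--Loeser theory of perverse sheaves on tori and theorems of Kawamata and Wei.

The proof of Theorem \ref{plane} is independent. It builds on Neumann's work on plumbing and on links at infinity of plane curves \cite{n1}, \cite{n2}. Coverings of such links were used for the Jacobian problem in \cite{do}.

\section{Preliminary Results}

In this section we give two cohomological criteria for the existence of a torus action. By a complex we mean a bounded algebraically constructible complex of sheaves of $\C$-vector spaces. Its \emph{constituents} are the simple subquotients of its perverse cohomology sheaves.

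Let $T=(\C^*)^m$ and $\N=\{0,1,\ldots\}$. For $c\in\N^m\setminus\{0\}$ and $\lambda\in\C^*$ we denote by $L_{c,\lambda}$ the pull-back, by the monomial $z^c:T\to\C^*$, of the rank one local system with monodromy $\lambda$.

\begin{defi}
A \emph{positive subgroup} of $T$ is a subgroup $\{(t^{w_1},\ldots,t^{w_m})\}$ with all $w_i>0$. A complex on $T$ or on $\C^m$ is \emph{conic} if its cohomology sheaves are locally constant on the orbits of some positive subgroup.
\end{defi}

The Verdier dual and the constituents of a conic complex are conic. Moreover, if $P\ne0$ is a conic complex on $\C^m$, then
\begin{equation}\label{contr}
0\in\operatorname{supp}P\qquad\text{and}\qquad H^*(\C^m,P)=H^*(P_0),
\end{equation}
where $P_0$ is the stalk at the origin (see \cite{ver} and \cite[\S3.7, \S5.5]{ks}).

We also use Gordan's theorem on linear inequalities in the following form. A subtorus $B\subset T$ contains a positive subgroup if and only if no monomial $z^c$ with $c\in\N^m\setminus\{0\}$ is trivial on $B$.

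For a complex $K$ on $T$ let $\mathcal V(K)$ be the set of rank one local systems $L$ with $H^*(T,K\otimes L)\ne0$. The next theorem is due to Gabber and Loeser \cite{gl} in the $\ell$-adic setting. For complex coefficients see \cite{lmw1} and \cite{lmw2}.

\begin{theo}\label{GL}
\begin{enumerate}
\item The Mellin transform $K\mapsto R\Gamma(T,K\otimes\mathcal L_T)$, where $\mathcal L_T$ is the tautological local system of $\C[\pi_1(T)]$-modules, takes perverse sheaves to finitely generated modules placed in degree zero.
\item Every simple perverse sheaf on $T$ has the form $L\otimes q^*P'[\dim B]$. Here $L$ is a rank one local system, $B$ is a possibly trivial subtorus, $q:T\to T/B$ is the projection, and $P'$ is a perverse sheaf with $\chi(T/B,P')\neq0$.
\end{enumerate}
\end{theo}

The set $\mathcal V(K)$ is the support of the Mellin transform of $K$. Hence by (1) it is the union of the sets $\mathcal V(P)$ over the constituents $P$ of $K$.

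\begin{lem}\label{conic}
Let $K$ be a complex on $T$. Assume that for every rank one local system $L$ and every $c\in\N^m\setminus\{0\}$ there is a $\lambda$ with $H^*_c(T,K\otimes L\otimes L_{c,\lambda})=0$. Then every constituent of $K$ is conic.
\end{lem}

\begin{proof}
Passing to the Verdier dual we may replace $H_c^*$ by $H^*$. Let $P=L\otimes q^*P'[\dim B]$ be a constituent. Suppose that some $z^c$ is trivial on $B$. Then $L_{c,\lambda}$ comes from $T/B$, and up to a shift
$$H^*(T,P\otimes L^{-1}\otimes L_{c,\lambda})=H^*(B,\C)\otimes H^*(T/B,P'\otimes L_{c,\lambda}).$$
The last factor has Euler characteristic $\chi(T/B,P')\ne0$. So $L^{-1}\otimes L_{c,\lambda}\in\mathcal V(P)\subset\mathcal V(K)$ for every $\lambda$, a contradiction. Thus $B$ contains a positive subgroup.
\end{proof}

\begin{theo}[Kawamata, {\cite[Theorem 27]{kaw}}]\label{Kaw}
Let $U$ be a normal irreducible variety and $a:U\to T$ a finite mapping. There are a subtorus $B\subset T$, an isogeny $\hat B\to B$ and a finite \'etale covering $p:\hat U\to U$ with the following properties. The variety $\hat U$ is a principal $\hat B$-bundle over a variety $U'$ of log general type, the mapping $a\circ p$ is equivariant, and $U'$ is finite over $T/B$.
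\end{theo}

\begin{theo}[Wei, {\cite[Theorem 1]{wei}}]\label{Wei}
On a projective log smooth pair of log general type every global logarithmic one-form has a zero.
\end{theo}

\begin{lem}\label{torus}
Let $U$ be a smooth irreducible variety and $a:U\to T$ a finite mapping. Assume that for every local system $\mathcal L$ on $U$ and every $c\in\N^m\setminus\{0\}$ there is a $\lambda$ with $H_c^*(U,\mathcal L\otimes a^*L_{c,\lambda})=0$. Then the function $z\mapsto\#a^{-1}(z)$ on $T$ is invariant under a positive subgroup.
\end{lem}

\begin{proof}
Take $B,\hat U,U'$ from Theorem \ref{Kaw}. Our function equals $\#(a\circ p)^{-1}(z)/\deg p$, so it is $B$-invariant. The variety $U'$ is smooth and affine.

We claim that $\chi(U')\ne0$. This is clear if $U'$ is a point. Otherwise take a normal crossing completion of $U'$ and let $\omega$ be the pull-back of a general invariant one-form on $T/B$. Since $U'\to T/B$ is proper, along each boundary component some character has nonzero order. Hence $\omega$ has a nonzero residue along each boundary component, and has no zero on the boundary. Its zero set is therefore a complete subvariety of $U'$, so it is finite. It is nonempty by Theorem \ref{Wei}. The logarithmic Gauss--Bonnet formula gives $(-1)^{\dim U'}\chi(U')>0$.

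Suppose that some $z^c$ is trivial on $B$. Then $L_{c,\lambda}$ descends to $U'$, and by the claim $H_c^*(U',L_{c,\lambda})\neq0$ for every $\lambda$. In the Leray spectral sequence of the principal bundle $\hat U\to U'$ the nonzero term of the highest total degree survives. Thus
$$H_c^*(U,p_*\C\otimes a^*L_{c,\lambda})=H_c^*(\hat U,L_{c,\lambda})\ne0$$
for every $\lambda$, a contradiction. So $B$ contains a positive subgroup.
\end{proof}

\begin{lem}\label{lift}
Let $Z$ be a normal irreducible variety and $a:Z\to\C^m$ a finite mapping whose image meets $T$. Assume that the function $z\mapsto\#a^{-1}(z)$ on $T$ is invariant under multiplication by scalars. Then for some $l>0$ there is a unique algebraic action of $\C^*$ on $Z$ with $a(t\cdot x)=t^la(x)$. It makes $\C[Z]$ a nonnegatively graded ring with $\C[Z]_0=\C$.
\end{lem}

\begin{proof}
The variety $V=a(Z)$ is a cone. Let $e$ be the degree of $Z\to V$, and let $V^\circ$ be the set of smooth points of $V\cap T$ which have $e$ preimages. This is a dense open cone over which $a$ is a finite \'etale covering. For $l=e!$ the action $z\mapsto t^lz$ lifts uniquely to this covering. The lift extends to $Z$, because $Z$ is the normalization of $V$ in the covering. Finally, the graded domain $\C[Z]$ is finite over $\C[V]$. So it has no elements of negative degree and $\C[Z]_0=\C$.
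\end{proof}

\section{Main Result}

The aim of this section is to prove Theorem \ref{main} and Corollary \ref{hom}. Let $F:X\to Y$ be as in Theorem \ref{main}. Denote by $N$ its topological degree, by $\Delta$ its discriminant and by $y_0$ the vertex of $Y$.

The varieties $X$ and $Y$ are contractible, so their Picard groups are trivial \cite[\S1]{fuj}. We choose nowhere vanishing regular $n$-forms $\omega_X,\omega_Y$ and define the Jacobian $J\in\C[X]$ by $F^*\omega_Y=J\omega_X$.

Let $Z$ be the normalization of $Y$ in the Galois closure of $\C(X)/\C(Y)$, and let $\Gamma$ be the Galois group. There are $N$ projections $\pi_1,\ldots,\pi_N:Z\to X$ over $Y$, which $\Gamma$ permutes transitively. If $z$ lies over $y$, then the points $\pi_i(z)$ form the fiber $F^{-1}(y)$. We study the mapping
$$a=(J\circ\pi_1,\ldots,J\circ\pi_N):Z\longrightarrow\C^N.$$
For $I\subset\{1,\ldots,N\}$ let $T_I\subset\C^N$ be the torus on which exactly the coordinates with index in $I$ are nonzero. Put $S_I=a^{-1}(T_I)$.

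The discriminant is a subcone of $Y$. As a topological space, $Z$ is the Fox completion \cite{fox} of a connected covering of $Y\setminus\Delta$. Hence the radial flow of $Y$ lifts to $Z$, and $Z$ is the open cone over a compact space $M$. Its vertex $o$ is the only point over $y_0$. The $\pi_i$ commute with the radial flows, so for $I\ne\emptyset$ we have
$$S_I=(S_I\cap M)\times(0,\infty).$$
Condition (R) says exactly that
\begin{equation}\label{zero}
a^{-1}(0)=\{o\}.
\end{equation}

\begin{lem}\label{van}
Let $I\neq\emptyset$, let $\mathcal L$ be a local system on $S_I$ and let $c\in\N^I\setminus\{0\}$. Then $H_c^*(S_I,\mathcal L\otimes a^*L_{c,\lambda})=0$ for all but finitely many $\lambda$.
\end{lem}

\begin{proof}
The regular function $h=z^c\circ a$ vanishes at $o$ and has no zero on $S_I$. Let $\mathcal G_\lambda$ be the extension by zero of $\mathcal L\otimes a^*L_{c,\lambda}$ to $\{h\ne0\}$. Consider the inclusions
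$$\{h\neq0\}\xrightarrow{\ u\ }Z\setminus\{o\}\xrightarrow{\ j\ }Z.$$
Along $\{h=0\}$ the complex $R(ju)_*\mathcal G_\lambda$ is, up to a shift, the cone of $\lambda\tau-1$, where $\tau$ is the monodromy of the nearby cycles $\psi_h\mathcal G_1$. By constructibility $\tau$ has finitely many eigenvalues. So for all but finitely many $\lambda$ this complex vanishes along $\{h=0\}$.

For such $\lambda$ we have $Ru_*\mathcal G_\lambda=u_!\mathcal G_\lambda$ and $(Rj_*u_!\mathcal G_\lambda)_o=0$. Computing the last stalk with conical neighborhoods of $o$, we obtain
$$0=H^*(M,u_!\mathcal G_\lambda)=H_c^*(S_I\cap M,\mathcal G_\lambda)=H_c^{*+1}(S_I,\mathcal G_\lambda).\qedhere$$
\end{proof}

The next lemma turns this topological information into control of $F$ at infinity.

\begin{lem}\label{finite}
The mapping $a$ is finite.
\end{lem}

\begin{proof}
By Lemmas \ref{van} and \ref{conic}, for $I\neq\emptyset$ the constituents of $(Ra_!\C_Z)|_{T_I}$ are conic. Their extensions by zero to $\C^N$ are conic too. The complex $Ra_!\C_Z$ is an iterated extension of shifts of these and of a complex supported at the origin. Therefore \emph{every constituent of $Ra_!\C_Z$ is conic}.

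Let $V$ be the closure of $a(Z)$. By (\ref{zero}) we have $\dim V=n$. Let $W$ be the normalization of $V$ in $\C(Z)$. Then $a=\nu\circ b$, where $b:Z\to W$ is birational and $\nu:W\to V$ is finite. Let $W'\subset W$ be the largest open set over which $b$ is an isomorphism. By Zariski's Main Theorem $W'$ contains every point whose fiber is finite and nonempty. In particular it contains $w_0=b(o)$.

First we show that $\nu^{-1}(0)=\{w_0\}$. The perverse sheaf $\nu_*IC_W$ is a direct sum of simple perverse sheaves with support $V$. On a dense open subset of $V$ it coincides with $Ra_!\C_Z[n]$. So its summands are constituents of $Ra_!\C_Z$, and they are conic. Since $W$ is normal, the lowest cohomology sheaf of $IC_W$ is $\C_W$, in degree $-n$. Thus (\ref{contr}) gives
$$\#\nu^{-1}(0)=\dim H^{-n}((\nu_*IC_W)_0)=\dim H^{-n}(W,IC_W)=1.$$

Now let $Q$ be a constituent of $Rb_!\C_Z$. The functor $\nu_*$ is exact on perverse sheaves, so the constituents of $\nu_*Q\ne0$ are constituents of $Ra_!\C_Z$. By (\ref{contr}) their supports contain $0$. Hence the support of $Q$ contains $w_0$.

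Suppose that $W\setminus W'$ has an irreducible component $\Sigma$ of codimension one. Since $w_0\notin\Sigma$, no constituent of $Rb_!\C_Z$ has support $\Sigma$. Since $b$ is birational, the only constituent with support $W$ is $IC_W$, and it occurs once. The variety $W$ is smooth at a general point $w\in\Sigma$, so near $w$ we have $Rb_!\C_Z\cong\C_W$. Thus $H_c^*(b^{-1}(w))=\C$ in degree zero, and $b^{-1}(w)$ is a single point. This gives $w\in W'$, a contradiction.

So $W\setminus W'$ has codimension at least two, and $\C[Z]\subset\C[W']=\C[W]$. Both $Z$ and $W$ are affine, hence $b$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $T=(\C^*)^N$. The set $U=a^{-1}(T)$ is the preimage of $Y\setminus\Delta$, so it is smooth. By Lemmas \ref{van}, \ref{finite} and \ref{torus} the function $z\mapsto\#a^{-1}(z)$ on $T$ is invariant under a positive subgroup, with weight vector $w\in\Z^N$.

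This function is also invariant under $\Gamma$, which permutes the coordinates transitively. Hence it is invariant under the subgroup with weight vector $\sum_{\gamma\in\Gamma}\gamma w$. This vector is a positive multiple of $(1,\ldots,1)$. So Lemma \ref{lift} gives an action of $\C^*$ on $Z$, and by uniqueness the action commutes with $\Gamma$.

The rings $\C[Y]\subset\C[X]$ are rings of invariants of subgroups of $\Gamma$. Therefore they are graded subrings of $\C[Z]$. Each of them is generated by homogeneous lifts of a basis of $\mathfrak m/\mathfrak m^2$, where $\mathfrak m$ is its ideal of elements of positive degree. Since $X$ and $Y$ are smooth, such a basis has $n$ elements. So both rings are polynomial rings in $n$ homogeneous variables of positive degrees. In these coordinates $F$ is weighted homogeneous, and the vertex is the origin.
\end{proof}

We turn to the weights. Let $F,G:\C^n\to\C^n$ be proper weighted homogeneous mappings satisfying (R), with $G\circ\Psi=\Phi\circ F$. By (R) both homeomorphisms fix the origin. Let $C(F)$ denote the critical set. The Jacobian $J(F)$ has weighted degree $k=\sum d_i-\sum w_i>0$.

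For $1\le s\le N$ let $Y_s$ be the set of points with exactly $s$ non-critical preimages under $F$. These sets partition $\C^n\setminus\{0\}$. Let $\sigma_s(y)$ be the $s$-th elementary symmetric function of the values of $J(F)$ on $F^{-1}(y)$, counted with multiplicities. It is a weighted homogeneous polynomial of degree $sk$. On $Y_s$ it equals the product of the values of $J(F)$ at the non-critical preimages, so it has no zero there.

\begin{lem}\label{homot}
The mapping $J(G)\circ\Psi:\C^n\setminus C(F)\to\C^*$ is homotopic to $J(F)$ or to $1/J(F)$.
\end{lem}

\begin{proof}
Let $h_j$ be the equations of the irreducible components of $C(F)$. Their classes form a basis of $H^1(\C^n\setminus C(F),\Z)=H^{BM}_{2n-2}(C(F),\Z)$. Up to sign they are the primitive Borel--Moore classes with minimal support. Hence $\Psi$ maps $\{h_j=0\}$ onto a component $\{h_j'=0\}$ of $C(G)$, and $h'_j\circ\Psi$ is homotopic to $h_j^{\epsilon_j}$ with $\epsilon_j=\pm1$.

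Up to constants, $J(F)=\prod h_j^{e_j-1}$ and $J(G)=\prod (h_j')^{e_j-1}$, where $e_j$ is the local degree at a general point of the $j$-th component. It remains to show that all $\epsilon_j$ are equal.

Take the least $s$ with $Y_s\neq\emptyset$. The set $Y_s\cup\{0\}$ is the common zero set of the $\sigma_i$ with $i>s$, and $\sigma_s$ vanishes on it only at the origin. So it is a curve, and $F^{-1}(Y_s)$ is a finite union of $\C^*$-orbits. One of these orbits, say $O$, is disjoint from $C(F)$. The same description applies to $G$, so $\Psi(O)$ is an orbit too. All $h_j$ and $h_j'$ are weighted homogeneous of positive degree, so they have positive winding numbers along $O$ and $\Psi(O)$, respectively. Thus every $\epsilon_j$ equals the sign by which $\Psi$ acts on $H_1(O,\Z)=\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Replacing $G(x)$ by $\overline{G(\bar x)}$ if necessary, we may assume that $J(G)\circ\Psi$ is homotopic to $J(F)$. Let $(S,\sigma)$ be either $(Y_s,\sigma_s)$ or $(F^{-1}(Y_s),\sigma_s\circ F)$. The non-critical points over $Y_s$ form an $s$-sheeted covering of $Y_s$. Multiplying the homotopy over its sheets, we see that $\Phi$ or $\Psi$ carries $S$, together with the homotopy class of $\sigma:S\to\C^*$, to the corresponding data for $G$.

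Now we compute the monodromy of $\sigma$, as in \cite{mo}. Put $S^1_\sigma=\sigma^{-1}(1)$ and let $\theta$ be the action of $e^{2\pi i/(sk)}$ on it. The infinite cyclic covering of $S$ defined by $\sigma$ is $S^1_\sigma\times\C$. Its deck group is generated by the product of $\theta$ and a translation. So the Lefschetz numbers of the powers $\theta^j$ on $H_c^*(S^1_\sigma)$ are the same for $F$ and $G$. Since $\theta$ has finite order, they are the Euler characteristics of the fixed point sets.

Let $S(r)$ be the space of orbits in $S$ with stabilizer of order $r$. Such an orbit meets $S^1_\sigma$ in $sk/r$ points, which $\theta$ permutes cyclically. Hence the Lefschetz number of $\theta^j$ is
$$\sum_{r\,:\ (sk/r)\mid j}\frac{sk}{r}\,\chi(S(r)).$$
By M\"obius inversion, $\chi(S(r))$, regarded as a function of the rational number $r/k$, is the same for $F$ and $G$.

Sum over $s$. We get the Euler characteristic of the set of all points of the weighted projective space with stabilizer of order $r$. This set is a finite union of orbits of the diagonal torus, and only the coordinate points contribute. So the sum is $\#\{i:w_i=r\}$ in the source and $\#\{i:d_i=r\}$ in the target. Therefore $F$ and $G$ have the same multisets $\{w_i/k\}$ and $\{d_i/k\}$. Since $\gcd(w_1,\ldots,w_n)=1$, they have the same weights and degrees.
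\end{proof}

\begin{proof}[Proof of Corollary \ref{hom}]
A generic homogeneous mapping is proper, hence so is $G$. By Theorem \ref{main} it suffices to check (R) for $F$.

Let $x\neq0$ and, say, $f_1(x)\ne0$. Let $H$ be an affine hyperplane through $x$ which misses the origin. Then the germ of $F$ at $x$ is a trivial unfolding of the germ $(f_jf_1^{-d_j/d_1})_{j\ge2}:H\to\C^{n-1}$. By Tougeron's theorem \cite{tou} there is a $\mu=\mu(n)$ such that the $\mu$-jets of germs $\C^{n-1}\to\C^{n-1}$ of multiplicity greater than $\mu$ form a set of codimension at least $n$. If all $d_i\ge\mu$, the $\mu$-jets of the $f_j|_H$ at $x$ can be prescribed arbitrarily. Lines through the origin depend on $n-1$ parameters. So a generic $F$ has local degree at most $\mu$ at every $x\ne0$.

If all $d_i\ge2n-1$, we can prescribe the $1$-jets of the forms $f_i$ at any $n$ distinct points of $\PP^{n-1}$. Hence for $n$ fixed pairwise non-proportional points, being critical points with the same nonzero image imposes $n(n-1)+n=n^2$ independent conditions on $F$. Modulo simultaneous scaling such $n$-tuples depend on $n^2-1$ parameters. So for a generic $F$ the critical points of a fiber over $y\ne0$ lie on at most $n-1$ lines through the origin.

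Each such line contains at most $\max d_i$ points of the fiber. Thus the critical points contribute at most $(n-1)\mu\max d_i$ to the total multiplicity $d_1\cdots d_n$ of the fiber. It is enough to take $d(n)=\max\{2n-1,(n-1)\mu+1\}$.
\end{proof}

\section{Mappings of the Plane}

In this section $F,G:\C^2\to\C^2$ are proper polynomial mappings and $\Delta=\Delta(F)$ is the discriminant. The coordinates in the target are $(u,v)$. We attach to $F$ a finite diagram, show that the diagram determines the degrees, and then recover it from the topology.

\begin{defi}
A \emph{completion} for $F$ is a smooth projective surface $Y$ containing the target $\C^2$, such that $D=Y\setminus\C^2$ is a simple normal crossing curve and $\overline\Delta$ meets $D$ transversally at smooth points of both curves. The \emph{corners} are the double points of $D$ and the points of $D\cap\overline\Delta$. A component of $D$ is a \emph{rupture component} if it contains at least three corners.
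\end{defi}

The boundary of a normal crossing compactification of $\C^2$ is a tree of rational curves. Let $\bar F:X\to Y$ be the normalization of $Y$ in the function field of the source. Over a point of $D$ which is not a corner, $\bar F$ is locally $(z,t)\mapsto(z,t^e)$. At a point over a corner, $\bar F$ is the toric mapping given by a subgroup of finite index of the lattice $\Z^2$ spanned by the meridians of the two branches.

\begin{defi}
The \emph{diagram} of $(F,Y)$ consists of:
\begin{enumerate}
\item the dual graph of $D$, with the self-intersection numbers and with an arrow for each point of $D\cap\overline\Delta$,
\item the components of $\bar F^{-1}(D)$, each with its image, its degree over the image and its ramification index,
\item the points over the corners, each with its image, the components of $\bar F^{-1}(D)$ through it and its subgroup of $\Z^2$.
\end{enumerate}
\end{defi}

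\begin{lem}\label{diag}
If $F=(f_1,f_2)$ and $G$ have completions $Y,Y'$ with isomorphic diagrams, then $G$ is algebraically equivalent to a mapping $(g_1,g_2)$ with $\deg g_i=\deg f_i$.
\end{lem}

\begin{proof}
Blow up corresponding corners of $Y$ and $Y'$, or arbitrary non-corner points on corresponding components. The diagrams remain isomorphic, because the two coverings are analytically isomorphic over neighborhoods of the centers.

The valuation $-\deg$ of the source restricts to a divisorial valuation of the target, centered at infinity. So after such blow-ups we may assume that $-\deg$ is given by a component $E$ of $\bar F^{-1}(D)$. We may also assume that $Y$ dominates the standard compactification $\PP^1\times\PP^1$. Let $E'$ be the component corresponding to $E$.

The morphism $Y\to\PP^1\times\PP^1$ is a sequence of contractions of boundary $(-1)$-curves. Perform the same contractions on $Y'$. We get a compactification of $\C^2$ by two rational curves of square zero which meet once. It is $\PP^1\times\PP^1$ with two rulings. This gives new coordinates in the target of $G$, whose pole orders along the components of $D'$ equal those of $u,v$ along the components of $D$. Write $G=(g_1,g_2)$ in these coordinates. The ramification indices along $E$ and $E'$ agree, so $g_i$ has a pole of order $\deg f_i$ along $E'$.

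Distinct components of $\bar F^{-1}(D)$ over the same component of $D$ are disjoint. So for a component $A$ with ramification index $e$ the projection formula gives
$$eA^2=\deg(\bar F|_A)\,\bar F(A)^2.$$
The singularities of $X$ are determined by the subgroups of $\Z^2$. Hence the boundaries of the minimal resolutions of $X$ and $X'$ have the same weighted dual graph.

A sequence of blow-ups and contractions in the boundary transforms the resolution of $X$ into $\PP^2$, with $E$ as the line at infinity. Perform the corresponding sequence on the resolution of $X'$. We get a compactification of $\C^2$ by the single rational curve $E'$, of square one. It is $\PP^2$ with a line. In the resulting coordinates in the source of $G$, the pole order along $E'$ is the degree.
\end{proof}

We call $F$ \emph{special} if it is algebraically equivalent to $(x^m,r(y))$ for some $m\ge1$ and some polynomial $r$.

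\begin{lem}\label{line}
If a general line $\{v=c\}$ meets $\Delta$ in at most one point, then $F$ is special.
\end{lem}

\begin{proof}
A general fiber of $f_2$ covers a line with at most one branch point, so it is a disjoint union of copies of $\C$. By the Stein factorization and the Abhyankar--Moh--Suzuki theorem we may assume that $f_2=r(y)$.

Since $F$ is proper, the leading coefficient of $f_1$ with respect to $x$ is constant. For general $y$ the polynomial $f_1(\cdot,y)$ has at most one critical value. Hence, up to a constant, $f_1=(x-p(y))^m+q(y)$ with polynomials $p,q$. If $m=1$ we can take $q=0$. If $m\ge2$, then $(q(y),r(y))\in\Delta$. So $q$ is constant on the general fibers of $r$, and it is a polynomial in $r$. Triangular automorphisms of the source and the target now remove $p$ and $q$.
\end{proof}

\begin{lem}\label{good}
If $F$ is not special, then it has a completion in which every non-rupture component has square at most $-2$. Such a completion has a rupture component.
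\end{lem}

\begin{proof}
The last assertion holds because $D$ supports an ample divisor, whereas a chain of curves with squares at most $-2$ is negative definite.

By Lemma \ref{line} we have $\Delta\ne\emptyset$. Contracting a non-rupture $(-1)$-curve gives again a completion, so we may assume that there are none. Suppose that some non-rupture component $E$ has $E^2\ge0$. Blowing up a corner on $E$ several times, we get $E^2=0$. Then $E$ is the fiber over $\infty$ of a $\PP^1$-fibration, whose restriction to $\C^2$ is a polynomial $h$. A general fiber meets $D\cup\overline\Delta$ in at most two points, and at least one of them lies on $D$.

If the general fiber of $h$ is $\C$, then $h$ is a coordinate and $F$ is special by Lemma \ref{line}. Otherwise the general fiber is $\C^*$ and misses $\Delta$. By \cite{sai}, \cite{ms}, after a change of coordinates and an affine change of the value,
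$$h=u^\alpha v^\beta\qquad\text{or}\qquad h=u^\alpha(u^lv+p(u))^\beta,\quad l\geq 1,\ p(0)\neq0,$$
with coprime $\alpha,\beta\ge1$. The zero fiber is reducible. All other fibers are irreducible and contain no critical points.

Write $h\circ F=r\circ h_0$, where $h_0$ has connected general fibers. These are unramified coverings of $\C^*$, so we may assume that $h_0$ also has one of the above forms. The surface $\{(z,t):h(z)=r(t)\}$ is irreducible, hence the finite mapping $(F,h_0)$ maps $\C^2$ onto it. So $F$ maps $h_0^{-1}(t)$ onto $h^{-1}(r(t))$ for every $t$. Since $h^{-1}(0)$ is reducible, we get $r^{-1}(0)=\{0\}$. Therefore $h\circ F$ has no critical points outside its zero fiber.

Each component of $\Delta$ lies in a fiber $\{h=c\}$, and then $h\circ F-c$ has a multiple factor. Thus $\Delta\subset h^{-1}(0)$. A general line $\{u=c\}$ meets $h^{-1}(0)$ in one point, so $F$ is special by Lemma \ref{line}. This is a contradiction.
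\end{proof}

The argument in the next lemma is modeled on the case of links of singularities, see \cite{n1}, \cite{pp}, \cite{sae2}.

\begin{lem}\label{top}
Let $G\circ\Psi=\Phi\circ F$, where $\Phi$ preserves the orientation. If $Y$ and $Y'$ are completions for $F$ and $G$ as in Lemma \ref{good}, then their diagrams are isomorphic.
\end{lem}

\begin{proof}
\emph{Step 1.} Let $S$ be the boundary of a regular neighborhood of $D$, and let $M$ be the exterior of the link $S\cap\Delta$. Then $M$ is the union of the manifolds $M_E=E^\circ\times S^1$, where $E^\circ$ is the component $E$ with discs around its corners removed. There is one torus for each corner, and the fiber of $M_E$ is the meridian $m_E$ of $E$. In $H_1(M_E,\Z)$ we have
\begin{equation}\label{rel}
E^2\,m_E+\sum m=0,
\end{equation}
where the sum is over the meridians of the other branches at the corners of $E$.

Leaving a rupture component $E_0$ through a corner, we follow a chain $E_1,\ldots,E_l$ of non-rupture components, with $l\ge0$ and $E_i^2=-b_i\le-2$. The tori of this chain are parallel, and we identify their first homology groups. Put $m_i=m_{E_i}$. If the chain leads to a rupture component or to a branch of $\overline\Delta$, let $m_{l+1}$ be the meridian of that curve. Otherwise the chain is a \emph{dead end}. Then $l\ge1$, the chain gives a solid torus, and we let $m_{l+1}=b_lm_l-m_{l-1}$, the boundary of a meridian disc.

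In all cases $m_{i-1}+m_{i+1}=b_im_i$ for $1\le i\le l$. Orient the tori as the boundary of $M_{E_0}$, with the sign convention for which $m_i\cdot m_{i+1}=1$. Since all $b_i\ge2$, we have
\begin{equation}\label{pos}
m_0\cdot m_{l+1}\ge l+1>0.
\end{equation}
Moreover $m_0,\ldots,m_{l+1}$ is the Hirzebruch--Jung sequence of the cone spanned by $m_0$ and $m_{l+1}$, so it is determined by these two vectors (see \cite{pp}).

For a rupture component $E$, the union of $M_E$ and the solid tori of its dead ends is a Seifert manifold with nonempty boundary. By (\ref{pos}) each dead end gives an exceptional fiber. So the base has at least three holes and cone points in total. It is not a disc with two cone points of order two, since $S\cong S^3$ contains no Klein bottle. Hence the base orbifold is hyperbolic, and the Seifert fibration is unique up to isotopy. By (\ref{pos}) the fibers of adjacent pieces do not match. Thus $M$ is irreducible, has incompressible boundary, is not a thickened torus, and these pieces form its JSJ decomposition. The same holds for $M'$.

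\emph{Step 2.} Near infinity the pair $(\C^2,\Delta)$ is the product of $(S,S\cap\Delta)$ and a half-line, and similarly for $G$. Take $S$ far enough out and the tubes around $S\cap\Delta$ thin enough. Apply $\Phi$, project to $S'$, and retract the complement of the link onto $M'$. This gives a mapping $(M,\partial M)\to(M',\partial M')$. It has degree one and takes the meridians of the link to meridians, up to sign. Applying $\Phi$ and $\Phi^{-1}$ to nested product neighborhoods of infinity shows that it induces an isomorphism of fundamental groups.

By Waldhausen's theorem \cite[Theorem 6.1]{w2} it is homotopic, as a mapping of pairs, to a homeomorphism $\varphi:M\to M'$. By the uniqueness of the JSJ decomposition and of the Seifert fibrations \cite{w1}, we may assume that $\varphi$ matches the Seifert pieces, their fibers and the solid tori of the dead ends.

So for corresponding chains we have $\varphi_*m_0=\pm m_0'$ and $\varphi_*m_{l+1}=\pm m'_{l'+1}$. Since $\varphi$ preserves the orientation, the two signs are equal by (\ref{pos}). The dual graph is connected, so there is one common sign $\epsilon$. It follows that $l=l'$ and $\varphi_*m_i=\epsilon m_i'$ for all $i$. After an isotopy $\varphi$ maps each $M_E$ onto some $M_{E'}$, and on each corner torus it maps both meridians to $\epsilon$ times the corresponding meridians. By (\ref{rel}) we have $E^2=(E')^2$. So the data (1) of the two diagrams agree.

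\emph{Step 3.} The homeomorphism $\varphi$ is homotopic to $\Phi|_M$ in $\C^2\setminus\Delta(G)$. Hence it lifts to an isomorphism of the coverings $F^{-1}(M)\to M$ and $G^{-1}(M')\to M'$.

The components of $\bar F^{-1}(E)$ correspond to the components of $F^{-1}(M_E)$. The ramification index is the degree of the covering on a circle fiber, and the degree over $E$ is the total degree divided by this index. The points over a corner correspond to the components of the preimage of its torus. The subgroups of $\Z^2$ are the images of their first homology groups, and they are invariant under $-1$. So the data (2) and (3) agree as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
If neither mapping is special, we apply Lemmas \ref{good}, \ref{top} and \ref{diag}. So assume that one of them, say $F$, is special. By Lemma \ref{diag} it suffices to find completions with isomorphic diagrams.

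If $\Delta(F)=\emptyset$, both mappings are automorphisms and there is nothing to prove. Otherwise, in suitable coordinates, $\Delta(F)$ consists of parallel lines $A_1,\ldots,A_s$, $s\geq 1$, and at most one transversal line. Smoothness of plane branches and their intersection numbers are topological invariants. So the components of $\Delta(G)$ are isomorphic to $\C$ and meet in the same way.

By the Abhyankar--Moh--Suzuki theorem we may assume that $\Phi(A_1)=\{v=0\}$. Then $v$ is constant on every $\Phi(A_i)$ and has degree one on the remaining component. By Lemma \ref{line} the mapping $G$ is special too.

For a product $(p(x),q(y))$ take $Y=\PP^1\times\PP^1$. The diagram depends only on the multiplicities of $p$ and of $q$ over each of their critical values. Up to interchanging $p$ and $q$, these are determined by which components of the discriminant meet, and by the ramification indices over each component. So they are the same for $F$ and $G$.
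\end{proof}

\begin{proof}[Proof of Corollary \ref{gen}]
The ``if'' part is \cite[Corollary 1.2]{fj}. Conversely, let $G\circ\Psi=\Phi\circ F$ with $F\in\Omega_2(d_1,d_2)$ generic. Then $G$ is proper. The curve $\Delta(F)$ has only ordinary cusps and nodes, and $\Delta(G)$ has the same singularities at the corresponding points.

Since $d_1d_2>2$, we have $c(d_1,d_2)>0$. Apply the construction of Step 2 of Lemma \ref{top} to small spheres around a cusp of $\Delta(F)$ and around its image. It gives a homeomorphism between exteriors of right-handed trefoil knots, of the same degree as $\Phi$. The trefoil exterior has no orientation reversing homeomorphism. So $\Phi$, and hence also $\Psi$, preserves the orientation. By Theorem \ref{plane} we may assume that $G\in\Omega_2(d_1,d_2)$.

A finite germ with normal source is determined by its discriminant and its monodromy. Therefore $\Psi$ matches the cusps and the nodes of $F$ with those of $G$. So $G$ has $c(d_1,d_2)$ cusps and $n(d_1,d_2)$ nodes.
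\end{proof}

\section{Examples}

\begin{ex}
Let $n\ge2$ and $d\ge2n-1$. The mapping
$$F(x_1,\ldots,x_{n-1},y)=(x_1,\ldots,x_{n-1},\ y^d+x_{n-1}y^{n-1}+\cdots+x_1y)$$
is proper and weighted homogeneous. A fiber over a nonzero point is the set of roots of $p=y^d+q(y)$, where $q\ne0$ and $\deg q\le n-1$. The polynomial $\gcd(p,p')$ divides $d\cdot p-yp'=d\cdot q-yq'\ne0$. So its degree is less than $d/2$, and $p$ has a simple root. Thus (R) holds. Every morphism of smooth affine varieties which is topologically equivalent to $F$ is therefore a weighted homogeneous mapping of $\C^n$, with the same weights and degrees.
\end{ex}

\begin{ex}
Let $F:\C^n\to\C^n$ be weighted homogeneous, with a finitely determined germ at the origin. Then its fibers over nonzero points are stable. They contain at most $n$ critical points, whose local degrees are bounded in terms of $n$. So Theorem \ref{main} applies as soon as the topological degree of $F$ exceeds a constant depending only on $n$.
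\end{ex}

\begin{ex}\label{exotic}
Let $R$ be the Ramanujam surface \cite{ram}. Then $R\times\C$ is homeomorphic to $\C^3$, but $X=R\times\C^2$ is not isomorphic to $\C^4$ \cite{if}. The finite mapping $X\ni(r,s,t)\mapsto(r,s,t^2)\in X$ is topologically equivalent to $(x_1,x_2,x_3,x_4^2)$. So it is topologically conical, and Theorem \ref{main} fails without (R).
\end{ex}

\begin{ex}
In Theorem \ref{plane} we cannot conclude that $F$ and $G$ are algebraically equivalent. The mappings $(x,r(y))$, where $r$ is a quartic with three distinct critical values, are all topologically equivalent by orientation preserving homeomorphisms. An algebraic equivalence between two of them induces an affine equivalence of the triples of critical values, and these triples have a modulus.
\end{ex}

\end{document}
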